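\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Quantum cloning of two orthogonally polarized photons\\ with the fewest auxiliary photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal cloning of a pair of orthogonally polarized photons is shown to be possible with passive linear optics and no auxiliary entanglement. For $M$ clones, $M-1$ identical auxiliary photons are enough, and no scheme can work with fewer. Two beam splitters and one auxiliary photon produce two clones with probability $1/6$, and feed-forward brings this arbitrarily close to $1/3$. The previous scheme needs an entangled pair and succeeds with probability $1/64$. The values $1/6$ and $1/3$ are also reached in the limit of many clones, where $1/6$ is proved optimal for $M-1$ auxiliary photons and one heralding pattern. A photon overhead independent of $M$ makes the generation of many clones nearly deterministic.
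\end{abstract}

\maketitle

\section{Introduction}

An unknown quantum state cannot be duplicated \cite{Wootters}, and the best approximate copiers mark out how far quantum information can be shared \cite{Reviews}. For the polarization of a photon, two routes to such copiers have been developed. One uses stimulated emission in a parametric amplifier \cite{Simon}. The other uses bunching at a beam splitter \cite{Ricci}, which performs the symmetrization underlying optimal cloning \cite{Werner}.

Gisin and Popescu found that an orthogonal pair $|\psi\rangle|\psi_\perp\rangle$ reveals more about $|\psi\rangle$ than two identical copies do \cite{Gisin}. Fiur\'a\v{s}ek, Iblisdir, Massar and Cerf carried this over to cloning \cite{FIMC}. The best single-clone fidelity for $M$ clones made from the pair is
\begin{equation}
F_\perp=\frac{1+\eta}{2},\qquad \eta=\sqrt{\frac{M+2}{3M}},
\label{F}
\end{equation}
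which beats two identical inputs when $M>6$. Fiur\'a\v{s}ek and Cerf then devised a linear optical realization \cite{FC}. They partially symmetrize the pair in a Mach-Zehnder interferometer and let it interfere with an entangled state of $2M-2$ photons. This yields $M$ clones and $M$ anticlones, with probability $1/64$ for $M=2$ and an exponentially small probability for large $M$. Their partial symmetrizer was later built \cite{Cernoch}, and two-photon filters and projectors have been studied further \cite{Filters}. To our knowledge, the cloner itself has not been improved.

Here we show that the clones can be made with half as many auxiliary photons, with no auxiliary entanglement, and with a much higher success probability $P$. Table I collects the results. All schemes attain the fidelity (\ref{F}) exactly and for every $|\psi\rangle$. Our main schemes dispense with the anticlones and use a classical random polarization rotation. When anticlones are wanted, we still improve on Ref.~\cite{FC} with the same resource state.

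\begin{table}[b]
\caption{Success probabilities. An asterisk marks an entangled auxiliary state and a scheme that also yields anticlones. The feed-forward values are limits of many stages.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Aux.\ photons & $M=2$ & $M\to\infty$\\
\hline
Ref.~\cite{FC} & $2M-2^{*}$ & $1/64$ & $0$\\
Fixed network & $M-1$ & $1/6$ & $1/6$\\
Feed-forward & $M-1$ & $1/3$ & $1/3$\\
With overhead & $M+O_\epsilon(1)$ & & $\geq 1-\epsilon$\\
With anticlones & $2M-2^{*}$ & $1/12$ & $1/(6e^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In Section II, we find all the operators from which an optimal cloner can be built. In Section III, we realize some of them optically, first for two clones and then for any $M\geq2$. In Section IV, we prove that the photon number is minimal and derive upper bounds on $P$. Ideal components are assumed throughout.

\section{Optimal cloning operators}

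Let us introduce the abbreviations $n=M-1$ and
\begin{equation}
c=\sqrt{\frac{1+\eta}{2}},\quad d=\sqrt{\frac{1-\eta}{2}},\quad
\mu_j=\Big(1-\frac1j\Big)^{j-1},
\end{equation}
so that $4c^2d^2=1-\eta^2=2n/(3M)$. The number $\mu_j$ is the maximum of $jT(1-T)^{j-1}$ over $0\leq T\leq1$. It decreases from $\mu_1=1$ and $\mu_2=1/2$ towards $1/e$.

We write states as polynomials in creation operators. These are $x_H,x_V$ and $y_H,y_V$ for the two input beams, and $z_H,z_V$ for the beam carrying the clones. Thus $|j,k\rangle=z_H^jz_V^k/\sqrt{j!k!}$. For polarization vectors $\alpha,\beta$ we put $z_\alpha=\alpha_Hz_H+\alpha_Vz_V$ and $\alpha\times\beta=\alpha_H\beta_V-\alpha_V\beta_H$.

Let $K$ be a Kraus operator of a probabilistic cloner, and let $\mathbf r$ be the Bloch vector of $|\psi\rangle$. The single-clone fidelity is the mean value of $1/2+\mathbf r\cdot\mathbf J/M$, where $\mathbf J$ is the spin $M/2$ of the output beam. With the phase convention $\psi\times\psi_\perp=1$, we have
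$|\psi\rangle|\psi_\perp\rangle=(1+\mathbf r\cdot\boldsymbol\sigma\otimes1)|\Psi^-\rangle/\sqrt2$, where $|\Psi^-\rangle$ is the singlet. Hence $K|\psi\rangle|\psi_\perp\rangle=k_0+\sum_ir_ik_i$ for four fixed vectors $k_0,\dots,k_3$. Averaged over $\mathbf r$, the squared norm of this state and its expectation of $\mathbf r\cdot\mathbf J$ are
\[
I_0=\|k_0\|^2+\tfrac13\sum_{i=1}^3\|k_i\|^2,\quad
I_1=\tfrac23\,\mathrm{Re}\sum_{i=1}^3\langle k_i|J_i|k_0\rangle .
\]
Since $\mathbf J^2=3M^2\eta^2/4$, the Cauchy-Schwarz inequality gives
\begin{equation}
I_1\leq M\eta\,\|k_0\|\Big(\tfrac13\sum_{i=1}^3\|k_i\|^2\Big)^{1/2}\leq\frac{M\eta}{2}I_0 .
\end{equation}
Equality holds throughout only if $k_i=2J_ik_0/(M\eta)$. This recovers the bound (\ref{F}) of Ref.~\cite{FIMC}. It also shows that a cloner attains the bound on average if and only if each of its Kraus operators has the form
\begin{equation}
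K_p|\psi\rangle|\psi_\perp\rangle=\Big(\frac\eta2+\frac{\mathbf r\cdot\mathbf J}{M}\Big)p
\label{Kp}
\end{equation}
for some $M$-photon state $p$, not necessarily normalized.

On a general product input, $K_p$ yields the polynomial
\begin{equation}
K_p(\alpha,\beta)=\frac{c^2z_\alpha D_\beta\,p+d^2z_\beta D_\alpha\,p}{M},
\label{Kab}
\end{equation}
where $D_\beta=\beta_V\partial_H-\beta_H\partial_V$ and $\partial_i=\partial/\partial z_i$. Indeed, this expression is SU(2) covariant and agrees with Eq.~(\ref{Kp}) for $\psi=H$. Explicitly,
\begin{align}
K_p(H,H)&=-z_H\partial_Vp/M,\nonumber\\
K_p(H,V)&=(c^2z_H\partial_H-d^2z_V\partial_V)p/M,\nonumber\\
K_p(V,H)&=(d^2z_H\partial_H-c^2z_V\partial_V)p/M,\nonumber\\
K_p(V,V)&=z_V\partial_Hp/M.
\label{entries}
\end{align}
By Euler's identity, the $2\times2$ matrix with these entries has the determinant
\begin{equation}
\det K_p=-c^2d^2p^2 .
\label{det}
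\end{equation}

A single operator $K_p$ is enough to build a universal cloner. We apply the same random rotation to both inputs and undo it on the output, which replaces $p$ by a randomly rotated $p$. The resulting map depends only on the average of $|p\rangle\langle p|$, and this is a multiple of the identity by Schur's lemma. The fidelity and the success probability are then independent of $|\psi\rangle$. Evaluating $I_0$ for Eq.~(\ref{Kp}), we obtain
\begin{equation}
P=\frac{\eta^2}{2}\sum\|p\|^2,
\label{P}
\end{equation}
where the sum runs over the accepted outcomes. This random rotation is understood in Secs.~III\,A--E.

\section{Optimal cloning with few auxiliary photons}

\subsection{Generation of 2 clones}

The scheme contains one wave plate and two beam splitters. The wave plate acts on the second input as $y_V\mapsto-y_V$. The two photons then meet on a polarization-independent beam splitter BS1 of transmittance $c^2$, whose output beams we call $\tilde z$ and $t$:
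\begin{equation}
\begin{array}{ll}
x_H\mapsto c\tilde z_H+dt_H,\quad & y_H\mapsto d\tilde z_H-ct_H,\\[1mm]
x_V\mapsto c\tilde z_V+dt_V, & y_V\mapsto -d\tilde z_V+ct_V .
\end{array}
\label{BS1}
\end{equation}
We accept the event in which beam $t$ contains exactly one photon and this photon is vertically polarized. The other photon has then undergone the map
\begin{equation}
c^2|H\rangle\langle HV|+d^2|H\rangle\langle VH|+\eta|V\rangle\langle VV| ,
\label{first}
\end{equation}
where the last coefficient $c^2-d^2$ comes from two-photon interference.

This photon next meets a horizontally polarized auxiliary photon on a partially polarizing beam splitter BS2. The transmittances of BS2 are $1/2$ for $H$ and $3/4$ for $V$. We require both photons to leave through the port $z$ into which $\tilde z$ is transmitted. This maps $|H\rangle$ to $|2,0\rangle/\sqrt2$ and $|V\rangle$ to $\sqrt{3/8}\,|1,1\rangle$. As $\eta^2=2/3$, the whole device performs
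\begin{equation}
\frac{1}{\sqrt2}|2,0\rangle\big(c^2\langle HV|+d^2\langle VH|\big)+\frac12|1,1\rangle\langle VV| .
\end{equation}
By Eq.~(\ref{entries}), this is $K_p$ with $p=|2,0\rangle/\sqrt2$. The clones are therefore optimal, and Eq.~(\ref{P}) gives
\begin{equation}
P=1/6 .
\end{equation}

\subsection{Experimental feasibility of the setup}

The setup handles three photons, whereas that of Ref.~\cite{FC} handles four. No beam is split and later recombined, so path lengths need not be stabilized to a fraction of a wavelength. The transmittance of BS1 is $c^2\simeq0.908$. Four settings can replace the random rotation, since $|p\rangle\langle p|$ is quadratic in the Bloch vector of the auxiliary photon and can be averaged over a regular tetrahedron.

With photon counters on the unused ports, success is heralded and the clones remain available. Alternatively, one can record coincidences between one photon in $t_V$ and two in $z$. The auxiliary photon may then come from an attenuated laser, with an error that vanishes with the mean photon number.

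\subsection{Generation of $M$ clones}

For general $M$ we keep Eq.~(\ref{BS1}) and feed BS2 with the Fock state $|n,0\rangle$. The transmittances of BS2 become $1/M$ for $H$ and $3/(M+2)=1/(M\eta^2)$ for $V$. When all photons leave in beam $z$, the action of BS2 is a fusion of Fock states \cite{Motes},
\[
|H\rangle\mapsto\sqrt{\mu_M}\,|M,0\rangle,\qquad
|V\rangle\mapsto\frac1\eta\sqrt{\frac{\mu_M}{M}}\,|n,1\rangle .
\]
Combined with Eq.~(\ref{first}), this gives $K_p$ with $p=\sqrt{\mu_M}|M,0\rangle$. Hence
\begin{equation}
P=\frac{M+2}{6M}\Big(1-\frac1M\Big)^{M-1}>\frac1{6e}
\label{P1}
\end{equation}
for every $M$.

For large $M$ we can also avoid the fusion loss $\mu_M$. The idea is to choose $p\propto|1,n\rangle$, so that the surviving input photon is mostly polarized orthogonally to the auxiliary light. Put the $n$ auxiliary photons in one mode $g$, and write $t$ for the mode of the heralding detector. Consider a network whose amplitudes into $z_H$, $z_V$ and $t$ are
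\begin{equation}
\begin{array}{ll}
x_H\mapsto dz_H,\quad & x_V\mapsto\sigma ct-dz_V/n,\\[1mm]
y_H\mapsto cz_H, & y_V\mapsto\sigma dt-cz_V/n,\\[1mm]
g\mapsto\omega z_V+\nu t,\quad & \nu=\sigma\omega/(Mcd),
\end{array}
\label{net2}
\end{equation}
with parameters $0<\sigma,\omega\leq1$. The auxiliary state becomes $G_0+tG_1+O(t^2)$, where $G_0=\omega^n|0,n\rangle$ and $G_1=\sigma nG_0/(Mcd\,z_V)$. Collecting the terms linear in $t$, we find
\begin{align*}
K(H,H)&=\sigma(n/M)\,z_H^2G_0/z_V,\\
K(H,V)&=\sigma(d^2-1/M)\,z_HG_0,\\
K(V,H)&=\sigma(c^2-1/M)\,z_HG_0,\\
K(V,V)&=-(\sigma/M)\,z_VG_0 .
\end{align*}
These are the entries (\ref{entries}) for $p=-\sigma\omega^n|1,n\rangle$.

A set of amplitudes belongs to a passive network exactly when it forms a contraction. In Eq.~(\ref{net2}), the row of $z_H$ is a unit vector orthogonal to the other two. The rows of $z_V$ and $t$ have squared norms $\omega^2+n^{-2}$ and $\sigma^2+\nu^2$. Since $\nu^2\leq6/(Mn)$, their scalar product $\omega\nu-2\sigma cd/n$ has modulus at most $\sqrt6/n$. For $n>16$, take
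\[
\sigma^2=1-4n^{-1/2},\qquad\omega^2=1-4n^{-3/2}.
\]
The two squared norms then fall short of one by at least $3n^{-3/2}$ and $3n^{-1/2}$. The product of these margins exceeds $6/n^2$, so the matrix is a contraction. We obtain
\begin{equation}
P=\frac{\eta^2}{2}\sigma^2\omega^{2n}\geq\frac{\eta^2}{2}\Big(1-\frac4{\sqrt n}\Big)^2 ,
\label{P2}
\end{equation}
which tends to $1/6$.

\subsection{Doubling the probability by feed-forward}

Both networks accept only a vertical input photon as a herald. We can make use of horizontal ones too by tapping the beams weakly until a photon is counted. This technique is known as adaptive subtraction or bleeding \cite{Bleeding}.

Take either network, and let $a$, $b$ and $\nu$ be the amplitudes from $x_V$, $y_V$ and the auxiliary mode $g$ into the heralding detector. In one stage we tap both polarizations of $x$ and $y$, and we tap $g$ twice. The ratios of tapped to finally transmitted amplitudes are $\sqrt{3\varepsilon}\,a$, $\sqrt{3\varepsilon}\,b$ and $\sqrt{3\varepsilon}\,\nu$, respectively. The two vertical taps and one tap of $g$ enter a balanced three-port coupler. The other three taps enter a second such coupler, and all six outputs are counted.

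If no photon is counted, the state is just multiplied by $\sqrt R$, where
\[
R^{-1}=(1+3\varepsilon a^2)(1+3\varepsilon b^2)(1+6\varepsilon\nu^2)^n ,
\]
and we go on to the next stage.

Suppose instead that exactly one photon is counted, behind the first coupler. The amplitudes from $x$, $y$ and $g$ to that detector carry known phases. We imprint the same phases on the transmitted beams, which turns them into a global phase. We then couple these beams to $z_H$ and $z_V$ with the amplitudes of the original network. Since $K$ is linear in $(a,b,\nu)$, the result is $\sqrt{\varepsilon R}\,K_p$. A count behind the second coupler is treated in the same way, with $H$ and $V$ exchanged.

After $L$ stages, the sum in Eq.~(\ref{P}) equals $6\varepsilon R\|p\|^2(1-R^L)/(1-R)$. Letting $L\to\infty$ and then $\varepsilon\to0$, we get
\begin{equation}
P\to\frac{\eta^2\|p\|^2}{a^2+b^2+2n\nu^2}.
\label{Pff}
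\end{equation}
For the first network, $a=d$, $b=c$ and $\nu=0$, so that
\begin{equation}
P\to\eta^2\mu_M>\frac1{3e}.
\label{P1ff}
\end{equation}
This equals $1/3$ for two clones. In that case a single stage with $3\varepsilon=1/(cd)$ already gives $1/(3+\sqrt3)\simeq0.21$.

For the network (\ref{net2}), only the rows of $z_H$ and $z_V$ must now form a contraction. We may therefore set $\sigma=1$ and $\omega^2=1-n^{-2}$. The limit (\ref{Pff}) is then at least
\begin{equation}
\eta^2\,\frac{1-1/n}{1+12/M},
\label{P2ff}
\end{equation}
which tends to $1/3$.

\subsection{Nearly deterministic generation of many clones}

A few more photons remove most of the remaining failures when $M$ is large. We use the following result of Knill, Laflamme and Milburn \cite{KLM}. A circuit of single-qubit gates and a given number of controlled-NOT gates can be run with linear optics, photon counting and feed-forward, with a heralded and input-independent failure probability below any $\epsilon>0$. The number of single photons consumed depends only on $\epsilon$ and the number of gates. The point here is that the circuit need not grow with $M$.

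For $M>36$, let $\delta=M^{-3/2}$ and $\theta=[1-(M+1)\delta]/(M\sqrt\delta)$, so that $\theta^2\leq M^{-1/2}$. Define a map onto a dual-rail qubit by
\[
W=|0\rangle\big(c^2\langle HV|+d^2\langle VH|\big)+\theta|1\rangle\langle VV| .
\]
Let $W_1,\dots,W_4$ be its versions in four polarization frames whose $H$ axes form a regular tetrahedron. Each $W_i^\dagger W_i$ is a polynomial of degree two in that axis, so the tetrahedron reproduces the average over the sphere:
\[
\sum_iW_i^\dagger W_i=\tfrac23\big[(1+2\theta^2)\Pi_++(1+2/M)\Pi_-\big].
\]
Here $\Pi_\pm$ are the triplet and singlet projectors. The operators $\lambda W_i$ with $\lambda^{-2}=\frac23(1+2/\sqrt M)$ can thus be completed to a measurement by adding one failure outcome. This measurement needs only a four-qubit unitary, and hence a fixed number of gates.

After outcome $i$, we work in the $i$th frame and send rail 1 to $z_V$. We mix rail 0 with an $M$-photon Fock state in mode $g$, according to
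\[
g\mapsto\sqrt{1-\delta}\,z_H+\sqrt\delta\,t,\quad
\text{rail }0\mapsto\sqrt{1-\delta}\,t-\sqrt\delta\,z_H .
\]
A single count in $t$ maps $|0\rangle$ to $h|M,0\rangle$ and $\theta|1\rangle$ to $h|n,1\rangle/\sqrt M$, where
\[
h^2=(1-\delta)^n[1-(M+1)\delta]^2\geq1-4/\sqrt M .
\]
Each of the four outcomes therefore realizes $K_p$ with $\|p\|=\lambda h$. As $\eta^2>1/3$, we arrive at
\begin{equation}
P=2(1-\epsilon)\eta^2\lambda^2h^2\geq(1-\epsilon)\big(1-6/\sqrt M\big).
\end{equation}
The auxiliary light consists of one Fock state of $M$ photons and a number of single photons that depends only on $\epsilon$.

\subsection{Generation of clones and anticlones}

To obtain $M$ anticlones in a second beam $z'$, we use the resource of Ref.~\cite{FC}. It is the normalized two-beam state $X^n$, where $X=z_Hz'_V-z_Vz'_H$. We replace the network of that scheme by a single polarization-independent one. The inputs $(x,y)$ are coupled to $(z,z')$ by the matrix
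\[
Q=\sqrt s\begin{pmatrix}c&d\\ d&c\end{pmatrix},\qquad 0<s\leq\frac12 ,
\]
and the two auxiliary beams are coupled to $(z,z')$ by $\sqrt{1-Q^2}$. Together these blocks form a contraction. The second block multiplies $X$ by its determinant $\Delta$, with $\Delta^2=1-2s+\eta^2s^2$.

If $M$ photons emerge in each beam, the output is $s\Delta^n/\|X^n\|$ times
\[
X^n\big(c^2z_\psi z'_{\psi_\perp}+d^2z_{\psi_\perp}z'_\psi\big)
=\Big(\frac\eta2+\frac{\mathbf r\cdot\mathbf J}{M}\Big)X^M ,
\]
where $\mathbf J$ acts on $z$. This is the optimal state of clones and anticlones found in Ref.~\cite{FIMC}. Since $\|X^M\|^2=M!(M+1)!$ and $X^M$ is maximally entangled, it appears with probability
\begin{equation}
P=s^2\Delta^{2n}\,\frac{(M+1)(M+2)}{6}.
\end{equation}
The choice $s=1/M$ gives $1/12$ for $M=2$ and $1/(6e^2)$ for $M\to\infty$.

The same formula describes the scheme of Ref.~\cite{FC} if we insert $s^2=1/32$ and $\Delta^2=1/4$. The result is $(M+1)(M+2)/(48\cdot4^M)$. Unbalancing the last two beam splitters of that scheme would stop the exponential decay, but at the level $1/(48e^2)$.

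\section{Limits of linear optical cloning}

We now allow any passive network, classical randomness, and finitely many rounds of photon counting with feed-forward. The auxiliary state has a definite photon number but is otherwise arbitrary, and it may be entangled. Losses count as detectors. An accepted run must leave $M$ photons in beam $z$, whether this is heralded or postselected, and the fidelity must equal $F_\perp$.

By linearity we may fix the randomness and take a pure auxiliary state. Each accepted detection record then gives an operator $K_p$. Along a given record the network is a fixed linear one.

\subsection{Minimum number of auxiliary photons}

At least $M-2$ auxiliary photons are needed to supply the output. If there are exactly $M-2$, no photon can be detected, and
\[
K(\alpha,\beta)=A_\alpha B_\beta\,G .
\]
Here the linear forms $A_\alpha(z)$ and $B_\beta(z)$ are the images of the two input photons, and $G(z)$ is the image of the auxiliary state. This matrix has zero determinant, so Eq.~(\ref{det}) forces $p=0$. Thus \emph{every optimal linear optical cloner needs at least $M-1$ auxiliary photons}. Arguments based on rank and determinant are also used in the study of two-photon state preparation \cite{Francalanci}.

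From now on there are exactly $n=M-1$ auxiliary photons. An accepted record then contains a single count, in some mode $t$. The inputs are mapped to $A_\alpha+a_\alpha t$ and $B_\beta+b_\beta t$, and the auxiliary state to $G_0+tG_1+O(t^2)$. Hence
\begin{equation}
K(\alpha,\beta)=(a_\alpha B_\beta+A_\alpha b_\beta)G_0+A_\alpha B_\beta G_1 .
\label{Kgen}
\end{equation}
Taking the determinant and using Eq.~(\ref{det}), we find
\begin{equation}
(a\times A)(b\times B)\,G_0^2=c^2d^2p^2 .
\end{equation}
For $p\neq0$, unique factorization makes the linear forms $a\times A$ and $b\times B$ proportional. By covariance we may choose the polarization frame so that both are multiples of $z_H$. The unit vectors $\alpha^0=(-a_V,a_H)/|a|$ and $\beta^0=(-b_V,b_H)/|b|$ then satisfy
\[
a_{\alpha^0}=b_{\beta^0}=0,\quad A_{\alpha^0}=u_1z_H,\quad B_{\beta^0}=u_2z_H
\]
for some nonzero numbers $u_1,u_2$, and
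\begin{equation}
p=\kappa z_HG_0,\qquad|\kappa|^2=\frac{|a||b||u_1u_2|}{c^2d^2}.
\label{kappa}
\end{equation}
We write $u^2=|u_1|^2+|u_2|^2$ and $v^2=|a|^2+|b|^2$. Both are at most one.

\subsection{Auxiliary light injected after the herald}

Suppose that the auxiliary light enters only after one input photon has been counted. We show that the probabilities (\ref{P1}) and (\ref{P1ff}) are optimal among such schemes for every $M$.

In this case $G_1=0$, so $G_0$ divides all the entries (\ref{entries}). It therefore divides every $z_i\partial_jp$, and hence both $\partial_Hp$ and $\partial_Vp$. These have the same degree as $G_0$, so they are linearly dependent and $p$ is a power of a linear form. By Eq.~(\ref{kappa}), $p\propto z_H^M$.

Equation (\ref{Kgen}) gives $K(\alpha^0,\beta^0)=0$. In view of Eq.~(\ref{Kab}), this means that $c^2z_{\alpha^0}\beta^0_V+d^2z_{\beta^0}\alpha^0_V=0$, which forces $\alpha^0_V=\beta^0_V=0$. We may thus take $\alpha^0=\beta^0=H$, and then
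\[
p=K(H,V)+K(V,H)=(u_1b_V+u_2a_V)z_HG_0 .
\]

Let $E$ map the input modes to the modes that are still undetected at the time of the count. Put $\xi=b_VEx_H+a_VEy_H$. Let $T$ be the total transmittance from the modes of the pair into $z_H$ in the rest of the network. Then $|u_1b_V+u_2a_V|^2\leq T\|\xi\|^2$. The transmittance from the auxiliary modes into $z_H$ is at most $1-T$, so $\|z_HG_0\|^2\leq M(1-T)^n$. It follows that
\begin{equation}
\|p\|^2\leq\mu_M\|\xi\|^2 .
\label{xi}
\end{equation}
Since $\|\xi\|\leq v\leq1$, a single heralding pattern gives $P\leq\eta^2\mu_M/2$.

To sum over many records, imagine running the same network, up to the first count, with two \emph{fermions} in the state $(x_Hy_V-x_Vy_H)/\sqrt2$. Up to a phase, this state is the same in every polarization frame. Anticommutation turns its minus sign into a plus, so the count in $t$ leaves the other fermion in the state $\xi/\sqrt2$. Different records are mutually exclusive events of this fictitious experiment. Therefore $\sum\|\xi\|^2\leq2$, and Eqs.~(\ref{P}) and (\ref{xi}) give $P\leq\eta^2\mu_M$. These two bounds match Eqs.~(\ref{P1}) and (\ref{P1ff}).

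\subsection{Arbitrary schemes with many clones}

The network (\ref{net2}) escapes these bounds because its auxiliary light reaches the heralding detector. We now drop the restriction and prove that, for $M>25$, every accepted record obeys
\begin{equation}
\|p\|^2\leq\frac{v^2}{(1-5/\sqrt M)^2}.
\label{general}
\end{equation}
We may assume that $\|p\|^2>v^2$, since otherwise there is nothing to prove.

The two orthogonal input modes $x_{\alpha^0}$ and $y_{\beta^0}$ feed $z_H$ but not $z_V$. The block $C$ that couples the auxiliary modes to $z$ therefore satisfies $CC^\dagger\leq\mathrm{diag}(1-u^2,1)$. Hence $C$ is a contraction followed by an attenuation of $z_H$ with transmittance $1-u^2$. Let $f_j$ be the weight of $|j-1,M-j\rangle$ before this attenuation. Then $\sum_jf_j\leq1$ and
\begin{equation}
\|z_HG_0\|^2=\sum_{j=1}^Mj(1-u^2)^{j-1}f_j\leq\frac1{u^2}.
\label{merge}
\end{equation}

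Equation (\ref{kappa}) gives $|\kappa|^2\leq2|u_1u_2|v^2/(1-\eta^2)$, and $1-\eta^2>5/8$. We use $2|u_1u_2|\leq u^2$ and $\mu_j\leq1/2$ in the terms with $j\geq2$. Our assumption then implies
\[
\frac58<2|u_1u_2|\,\|z_HG_0\|^2\leq2|u_1u_2|f_1+\frac{1-f_1}{2}.
\]
As $2|u_1u_2|\leq1$, this requires
\begin{equation}
f_1>\frac14,\qquad|u_1u_2|>\frac5{16}.
\label{lower}
\end{equation}

Let a bar denote evaluation at $(z_H,z_V)=(0,1)$. We have $f_1=n!\,|\bar G_0|^2$, so $\bar G_0\neq0$. Equation (\ref{Kab}) gives $\bar K(\alpha,\beta)=\kappa\alpha_V\beta_V\bar G_0/M$. By Eq.~(\ref{Kgen}), this vanishes whenever $\alpha=\alpha^0$ or $\beta=\beta^0$. We may therefore again take $\alpha^0=\beta^0=H$.

Comparing the $HH$ entries of Eqs.~(\ref{entries}) and (\ref{Kgen}), we find $u_1u_2\bar G_1=-\kappa n\bar G_0/M$. Next we compare the sums of the $HV$ and $VH$ entries, divide by $z_H$, and evaluate at $(0,1)$. This yields
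\begin{equation}
\kappa\left[1-\frac2M-\frac nM\Big(\frac{\bar A_V}{u_1}+\frac{\bar B_V}{u_2}\Big)\right]=-(u_1b_V+u_2a_V).
\label{key}
\end{equation}

It remains to bound $w^2=|\bar A_V|^2+|\bar B_V|^2$, which is the total transmittance from the inputs into $z_V$. The transmittance from the auxiliary modes into $z_V$ is at most $1-w^2$, so $f_1\leq(1-w^2)^n\leq e^{-nw^2}$. Equation (\ref{lower}) then gives $w<1.18/\sqrt n$ and
\[
\left|\frac{\bar A_V}{u_1}+\frac{\bar B_V}{u_2}\right|\leq\frac{uw}{|u_1u_2|}<\frac{3.8}{\sqrt n}.
\]
The square bracket in Eq.~(\ref{key}) thus has modulus at least $1-5/\sqrt M$, while the right-hand side has modulus at most $uv$. Together with Eqs.~(\ref{kappa}) and (\ref{merge}), this proves Eq.~(\ref{general}).

Let $P_M^*$ be the supremum of $P$ over all schemes with $M-1$ auxiliary photons and one heralding pattern. Since $v\leq1$, Eqs.~(\ref{P2}) and (\ref{general}) give, for $M>25$,
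\begin{equation}
\Big(1-\frac4{\sqrt{M-1}}\Big)^2\leq\frac{6M}{M+2}\,P_M^*\leq\Big(1-\frac5{\sqrt M}\Big)^{-2}.
\end{equation}
Hence \emph{$P_M^*$ tends to $1/6$, and the network (\ref{net2}) is asymptotically optimal}.

With many patterns and feed-forward, all the heralding modes are distinct outputs of one network, namely the one followed while no photon is counted. There are four input modes, so $\sum v^2\leq4$ and
\begin{equation}
P\leq2\eta^2\big(1-5/\sqrt M\big)^{-2}.
\end{equation}
This bound tends to $2/3$. The additional photons used in Sec.~III\,E therefore cannot all be dispensed with.

\section{Conclusions}

Optimal cloning of two orthogonally polarized photons requires exactly $M-1$ auxiliary photons, and they can all occupy one mode. Two beam splitters achieve it with probability $1/6$ for two clones and more than $1/(6e)$ for any number. Feed-forward doubles these values in the limit of many stages. Both constructions are optimal among schemes with $M-1$ auxiliary photons injected after the herald, the first for one heralding pattern and the second for any number. For many clones, a different network reaches the general single-pattern limit of $1/6$, and an overhead independent of $M$ brings the probability close to one.

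Two questions remain open at the minimum photon number. We have not found the exact optimum at finite $M$ when the auxiliary light may reach the heralding detector. With unrestricted feed-forward, we have only located the optimum for many clones between $1/3$ and $2/3$.

\end{document}
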